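\documentclass[10pt,a4paper]{article}

\usepackage[left=2.3cm, top=2.5cm, bottom=2.5cm, right=2.3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,bm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{\sc Classification of St\"{a}ckel representations of stationary KdV systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we find all St\"{a}ckel systems with $n\geq2$ degrees of freedom whose flows are carried by an algebraic map to the flows of the $n$-th stationary KdV system. The St\"{a}ckel matrix and the potentials are arbitrary algebraic functions, and no Poisson structure or foliation of the stationary manifold is prescribed. We prove that such a system is necessarily of Benenti type and is determined by a leaf of the KdV Poisson pencil together with $n$ positive rational weights. All weights occur. Unit weights give the known representations, and the others give infinitely many new ones on every leaf. For regular representations of the $N$-component coupled KdV systems, except when $n=2$ and $N$ is even, we obtain the analogous classification, in which the weights are arbitrary for $N\leq2$ and equal to one for $N\geq3$. In the same range we also find all algebraic Hamiltonian representations.
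\end{abstract}

\section{Introduction}

Stationary flows of the KdV hierarchy are the classical example of finite-dimensional integrable systems contained in a soliton hierarchy. They are linearized by the Abel map of a hyperelliptic curve \cite{Dub}, they are Hamiltonian \cite{BN} and bi-Hamiltonian \cite{AFW}, and their bi-Hamiltonian structure accounts for their separability \cite{FMPZ}. B\l aszak, Szablikowski and Marciniak \cite{BSM} proved that every stationary KdV system has two representations as a St\"{a}ckel system of Benenti type, which live on two different foliations of the stationary manifold and are connected by a Miura map. In \cite{SBM} they obtained $N+1$ such representations for the $N$-component coupled KdV (cKdV) hierarchy, see also \cite{FH,MB}. These representations correspond to the monomials $1,\lambda,\ldots,\lambda^N$. The monomials can be replaced by polynomials, as in the Poisson structures of Vanhaecke \cite{Van} and in the algebro-geometric brackets of Veselov and Novikov \cite{VN}. Reductions to Benenti systems are now known for a much wider class of equations \cite{BKM}, and Benenti systems sharing their solutions were discussed in \cite{KM}.

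All these works construct representations, or study them within a prescribed form. In this article we solve the converse problem. We take an arbitrary St\"{a}ckel system, given by separation relations
\begin{equation}\label{st}
\mu_i^2=\sigma_i(\zeta_i)+\sum_{k=1}^{n}S_{ik}(\zeta_i)H_k,\qquad i=1,\ldots,n,\qquad \det S\neq0,
\end{equation}
and ask when it represents the $n$-th stationary KdV system
\begin{equation}\label{kdv}
u_{t_1}=\mathcal{K}_1,\qquad\ldots,\qquad u_{t_n}=\mathcal{K}_n,\qquad \mathcal{K}_{n+1}=0,
\end{equation}
where $u_{t_k}=\mathcal{K}_k$ is the KdV hierarchy. Some restriction on the maps is necessary, since any $n$ independent commuting vector fields can be straightened locally. We require only that the maps be algebraic. The answer is the following theorem.

\begin{theorem}\label{main}
Let $n\geq2$ and let the functions $\sigma_i$, $S_{ik}$ be algebraic. Suppose that an algebraic immersion $\Phi$, defined on an open subset of the phase space of \eqref{st}, maps the Hamiltonian flows of $H_1,\ldots,H_n$ to the flows of \eqref{kdv}. Then, up to the elementary equivalences of Section~\ref{s3}, the relations \eqref{st} are either
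\begin{equation}\label{I}
\zeta_i^{2n+1}+c\,\zeta_i^{n}+\sum_{k=1}^{n}H_k\zeta_i^{n-k}=\frac{\mu_i^2}{m_i^2},\qquad i=1,\ldots,n,
\end{equation}
or
\begin{equation}\label{II}
\frac{\zeta_i^{2n+1}+c}{\zeta_i-a}+\sum_{k=1}^{n}H_k\zeta_i^{n-k}=(\zeta_i-a)\frac{\mu_i^2}{m_i^2},\qquad i=1,\ldots,n,
\end{equation}
where $a,c$ are constants and the weights $m_1,\ldots,m_n$ are positive rational numbers. Conversely, such a map $\Phi$ exists for every system \eqref{I} and \eqref{II}. It is determined by the relations \eqref{abel} up to a shift along the flows depending on $H_1,\ldots,H_n$, and it can be chosen rational if and only if all the weights are integers.
\end{theorem}

The two representations of \cite{BSM} are \eqref{I} and \eqref{II} with $a=0$ and $m_1=\ldots=m_n=1$. The parameter $a$ labels the members of the known Poisson pencil. What is new, to our knowledge, is the completeness of the list and the representations with other weights. Theorem~\ref{main} is the case $N=1$ of Theorem~\ref{general}, which treats the cKdV systems and shows that for $N\geq3$ both the weights and the map are rigid. Its proof uses Theorem~\ref{ham}, which describes all algebraic Hamiltonian representations, of St\"{a}ckel type or not. These two theorems do not cover the case of $n=2$ with $N$ even, and for $N\geq2$ Theorem~\ref{general} assumes that the generic spectral curve of the representation is smooth.

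Let us point out two ideas that we borrow. The rescaling $\mu_i\mapsto\mu_i/m_i$ and its connection with the arithmetic of divisors were used by Tsiganov \cite{Ts1,Ts2} to produce superintegrable St\"{a}ckel systems. The differentiation of abelian integrals with respect to parameters, modulo algebraic functions, is the classical device underlying Manin's work \cite{Man}.

The plan of the article is the following. Section~\ref{s2} contains the facts on stationary systems that we need, and Section~\ref{s3} the definitions of their representations. In Section~\ref{s4} we classify the Hamiltonian representations. In Section~\ref{s5} we classify the St\"{a}ckel representations and prove Theorem~\ref{main}. Section~\ref{s6} gives the consequences for Miura maps and for foliations of the stationary manifold.

\section{KdV and coupled KdV hierarchies}\label{s2}

We work over $\CC$. The material of this section is known, see \cite{BSM,SBM}.

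\subsection{Stationary systems}

Fix $N\geq1$ and let $Q=\lambda^N-\sum_{i=0}^{N-1}u_i\lambda^i$. The equation
\[
\tfrac14\mathcal{P}_x^2-\tfrac12\mathcal{P}\mathcal{P}_{xx}+Q\mathcal{P}^2=\lambda^N
\]
determines a series $\mathcal{P}=1+q_1\lambda^{-1}+q_2\lambda^{-2}+\ldots$ whose coefficients are differential polynomials in the fields $u_i$. Put $P_k=[\lambda^{k-1}\mathcal{P}]_+$, where $[\,\cdot\,]_+$ is the polynomial part at $\lambda=\infty$. The $k$-th vector field $\mathcal{K}_k$ of the cKdV hierarchy is given by
\[
Q_{t_k}=\mathcal{J}P_k,\qquad \mathcal{J}=2Q\partial_x+Q_x-\tfrac12\partial_x^3,
\]
and $t_1=x$. For $N=1$ we have $Q=\lambda-u$ and $q_1=\frac12u$, and we obtain the KdV hierarchy with $\mathcal{K}_2=\frac14u_{xxx}+\frac32uu_x$.

The condition $\mathcal{K}_{n+1}=0$ defines the stationary manifold $\mathcal{M}_n$, of dimension
\[
d=2n+N .
\]
The $n$-th stationary system consists of the vector fields $\mathcal{K}_1,\ldots,\mathcal{K}_n$ on $\mathcal{M}_n$. With $U=P_{n+1}$ the stationarity condition reads $\mathcal{J}U=0$, and the coefficients of
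\begin{equation}\label{C}
C(\lambda):=\tfrac14U_x^2-\tfrac12UU_{xx}+QU^2=\lambda^d+h(\lambda),\qquad \deg h\leq n+N-1,
\end{equation}
are integrals of all the flows. Since $Q=[C/U^2]_+$, the jet variables can be recovered from $U$, $U_x$ and $h$. In this way $\mathcal{M}_n$ is identified with the variety of all triples $(U,U_x,h)$ in which $U$ is monic of degree $n$, $\deg U_x<n$, $\deg h\leq n+N-1$, and $U$ divides $C-\frac14U_x^2$. The Lax equations of the stationary system give
\begin{equation}\label{Ut}
U_{t_k}=P_kU_x-(P_k)_xU,\qquad P_k=\bigl[\lambda^{k-n-1}U\bigr]_+,\qquad k=1,\ldots,n.
\end{equation}

\subsection{Spectral curve}

Let $\mathcal{M}_n^\circ$ be the open set on which $U$ has simple roots $\lambda_1,\ldots,\lambda_n$ and all the numbers $y_j=-\frac12U_x(\lambda_j)$ are nonzero. The $\lambda_j$ and the coefficients of $h$ are local coordinates on $\mathcal{M}_n^\circ$. By \eqref{C} the points $Y_j=(\lambda_j,y_j)$ lie on the spectral curve
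\[
\Gamma:\quad y^2=C(\lambda).
\]
If $C$ has simple roots, we regard $\Gamma$ as a compact Riemann surface. Its genus is $g=n+\lfloor (N-1)/2\rfloor$, and the forms $\lambda^l d\lambda/y$, $0\leq l<g$, are a basis of its holomorphic differentials. We put
\[
\theta_k=\frac{\lambda^{n-k}d\lambda}{2y},\qquad k=1,\ldots,n.
\]
Evaluating \eqref{Ut} at $\lambda_j$ gives $(\lambda_j)_{t_l}=2y_jP_l(\lambda_j)/U'(\lambda_j)$. Summing the residues of $\lambda^{n-k}P_l/U$ we then find
\begin{equation}\label{dub}
\sum_{j=1}^n\frac{\lambda_j^{n-k}}{2y_j}\,(\lambda_j)_{t_l}=\delta_{kl},\qquad h_{t_l}=0,\qquad k,l=1,\ldots,n.
\end{equation}
These equations determine the vector fields $\mathcal{K}_l$ on $\mathcal{M}_n^\circ$.

\begin{remark}\label{novikov}\rm
Everything in this article applies also to the general stationary equation $\mathcal{K}_{n+1}+c_1\mathcal{K}_n+\ldots+c_n\mathcal{K}_1=0$ with fixed constants $c_i$. One replaces $P_k$ by $P_k+c_1P_{k-1}+\ldots+c_{k-1}P_1$, similarly for $\mathcal{K}_k$, and replaces $\lambda^d$ by $\lambda^N(\lambda^n+c_1\lambda^{n-1}+\ldots+c_n)^2$. The proofs use only that this is a fixed monic polynomial of degree $d$.
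\end{remark}

\section{St\"{a}ckel systems and representations}\label{s3}

By an \emph{algebraic} function we mean a holomorphic function on a small polydisc that is algebraic over the field of rational functions. This class is closed under differentiation, composition and local inversion of maps. We call a $1$-form \emph{exact} if it is the differential of an algebraic function, and we write $\equiv$ for equality modulo exact forms. If a meromorphic form on a compact Riemann surface is exact, then it has a meromorphic primitive on the same surface, namely the normalized trace of an algebraic one.

A \emph{Hamiltonian representation} of the $n$-th stationary system consists of a domain $\Omega\subset\CC^{2n}$ with a symplectic form $\omega$, independent functions $H_1,\ldots,H_n$ in involution, and an immersion $\Phi:\Omega\to\mathcal{M}_n$, all of them algebraic, such that
\[
\Phi_*\mathcal{X}_k=\mathcal{K}_k,\qquad\text{where}\qquad \omega(\mathcal{X}_k,\cdot\,)=dH_k,\qquad k=1,\ldots,n.
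\]
We allow ourselves to replace $\Omega$ by any nonempty open subset. The Zariski closure of $\Phi(\Omega)$ is the \emph{leaf} of the representation. The representation is \emph{regular} if $C$ has simple roots at a generic point of the leaf. Throughout, we write
\[
H(\lambda)=\sum_{k=1}^nH_k\lambda^{n-k},\qquad \partial_k=\frac{\partial}{\partial H_k}.
\]

A \emph{St\"{a}ckel representation} is a Hamiltonian representation in which $\omega=\sum_i d\zeta_i\wedge d\mu_i$ and the $H_k$ are defined by \eqref{st} with algebraic $\sigma_i$ and $S_{ik}$. Where all $\mu_i\neq0$, the functions $(H,\zeta)$ are coordinates, and the Hamilton--Jacobi method gives the equations of motion in the form
\begin{equation}\label{hj}
\sum_{i=1}^n\frac{S_{ik}(\zeta_i)}{2\mu_i}\,(\zeta_i)_{t_l}=\delta_{kl},\qquad (H_k)_{t_l}=0 .
\end{equation}
The following \emph{elementary equivalences} preserve both the flows and the form of \eqref{st}:
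\begin{itemize}
\item permutations of the pairs $(\zeta_i,\mu_i)$, and algebraic point transformations $\zeta_i\mapsto\tilde\zeta_i(\zeta_i)$, $\mu_i\mapsto\mu_i/\tilde\zeta_i'(\zeta_i)$;
\item addition of constants to the Hamiltonians;
\item multiplication of all $\mu_i$ and all $H_k$ by one nonzero constant.
\end{itemize}

\section{Hamiltonian representations of stationary systems}\label{s4}

From now on we assume that
\begin{equation}\label{range}
n\geq3,\qquad\text{or}\qquad n=2\ \text{ and $N$ is odd}.
\end{equation}
We call a polynomial $F(\lambda,z)$ \emph{admissible} if $F_z\neq0$ and
\begin{equation}\label{adm}
F(\lambda,z)=\lambda^d+\sum_{r\geq0}f_r(\lambda)z^r,\qquad \deg f_r\leq n+N-1-r(n-1).
\end{equation}
Thus $\deg f_1\leq N$, and terms nonlinear in $z$ are possible exactly when $n\leq N+1$. The class of admissible polynomials is preserved when a polynomial in $\lambda$ of degree less than $n$ is added to $z$.

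\begin{theorem}\label{ham}
For every Hamiltonian representation there are an admissible polynomial $F$ and a closed algebraic $2$-form $\beta$ in the variables $H_1,\ldots,H_n$ such that
\begin{equation}\label{omega}
C(\lambda)=F\bigl(\lambda,H(\lambda)\bigr),\qquad
\omega=\sum_{j=1}^n\frac{d\lambda_j\wedge dz_j}{2y_j}+\beta,\qquad z_j=H(\lambda_j).
\end{equation}
Conversely, every such pair $(F,\beta)$ defines a Hamiltonian representation.
\end{theorem}

The first term of $\omega$ is of the type postulated in \cite{VN}. Here its form is derived. We need two lemmas.

\begin{lemma}\label{meets}
The image of every Hamiltonian representation meets $\mathcal{M}_n^\circ$.
\end{lemma}

\begin{proof}
Suppose it does not. Take a piece of an $x$-trajectory in $\Phi(\Omega)$ along which the roots of $U$ are holomorphic and have constant multiplicities. A multiple root of $U$ is then also a root of $U_x$, so in any case $U$ and $U_x$ have a common root $e(x)$. By \eqref{C} we have $C(e(x))=0$, and hence $e$ is constant. Now
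\[
\sum_{k=1}^ne^{n-k}P_k=\frac{U(\lambda)-U(e)}{\lambda-e}=\frac{U}{\lambda-e},
\]
and this polynomial is annihilated by $\mathcal{J}$. Thus $\sum_ke^{n-k}\mathcal{K}_k=0$ along the trajectory. This is impossible, as the $\mathcal{X}_k$ are independent and $\Phi$ is an immersion.
\end{proof}

\begin{lemma}\label{lowdeg}
Let $y^2=C(\lambda)$, with $C$ monic of degree $d$. Consider the polynomials $G$ of degree at most $d-2$, divisible by $\gcd(C,C')$, for which $G\,d\lambda/y^3$ is exact. They form a vector space that is zero for odd $d$ and has dimension at most one for even $d$.
\end{lemma}

\begin{proof}
There is a primitive in the field $\CC(\lambda,y)$. Passing to its odd part in $y$ if $y\notin\CC(\lambda)$, we can write it as $R/y$ with $R\in\CC(\lambda)$. At a root $e$ of $C$ of multiplicity $\nu$ we have $G/y^3=O((\lambda-e)^{-\nu/2-1})$, so $R/y=O((\lambda-e)^{-\nu/2})$ and $R$ is regular at $e$. It is also regular at the other finite points, so it is a polynomial. At infinity $G/y^3=O(\lambda^{-d/2-2})$, whence $R=\kappa y+O(\lambda^{-1})$ for a constant $\kappa$. For odd $d$ this forces $\kappa=0$ and $R=0$. For even $d$ it gives $R=\kappa[y]_+$.
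\end{proof}

\begin{proof}[Proof of Theorem \ref{ham}]
By Lemma~\ref{meets} we may assume that $\Phi(\Omega)\subset\mathcal{M}_n^\circ$. The coefficients of $C$ are constant along all $\mathcal{X}_k$, so they are algebraic functions of $H$. As $\Phi$ is an immersion, $(H,\lambda_1,\ldots,\lambda_n)$ are coordinates on $\Omega$ and the map $H\mapsto C$ is an immersion. Define
\begin{equation}\label{tau}
\tau_k=\sum_{j=1}^n\int_{\lambda_j^0}^{\lambda_j}\theta_k ,
\end{equation}
with constant lower limits. By \eqref{dub} we have $\mathcal{X}_l\tau_k=\delta_{kl}$. Hence the closed form $\omega-\sum_kd\tau_k\wedge dH_k$ has all $\mathcal{X}_l$ in its kernel, and so it is a $2$-form in the variables $H$ alone. In the coordinates $(H,\lambda_1,\ldots,\lambda_n)$ the algebraic function $\omega(\partial_k,\partial_l)$ therefore differs from $\partial_k\tau_l-\partial_l\tau_k$ by a function of $H$. Differentiating with respect to $\lambda_1$, we see that for each fixed $H$ the form
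\[
\frac{G_{kl}\,d\lambda}{y^3},\qquad G_{kl}=\lambda^{n-l}\partial_kC-\lambda^{n-k}\partial_lC,
\]
is exact.

By \eqref{C} we have $\deg G_{kl}\leq d-2$. Near a generic $H$ the multiplicities of the roots of $C$ are constant, so $\gcd(C,C')$ divides each $\partial_kC$, and Lemma~\ref{lowdeg} applies. For odd $N$ it gives $G_{kl}=0$. For even $N$ it gives $G_{kl}=b_{kl}G$ with one polynomial $G\neq0$ and numbers $b_{kl}$. In this case $n\geq3$, and the identity
\[
\lambda^{n-r}G_{kl}+\lambda^{n-k}G_{lr}+\lambda^{n-l}G_{rk}=0,
\]
taken for distinct $k,l,r$, shows that $b_{kl}=0$. In both cases
\[
\partial_kC=\lambda^{n-k}\partial_nC,\qquad k=1,\ldots,n.
\]
Consequently, the Taylor series of $C$ at a point $H^0$ is
\[
C=\sum_{r\geq0}\frac{1}{r!}\,\partial_n^rC\big|_{H^0}\bigl(H(\lambda)-H^0(\lambda)\bigr)^r .
\]
For $r\geq1$ the polynomial $\lambda^{r(n-1)}\partial_n^rC=\partial_1^rC$ has degree at most $n+N-1$. So the series terminates, and $C=F(\lambda,H(\lambda))$ with $F$ admissible.

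Now let $F$ be any admissible polynomial. The differential of the map $H\mapsto F(\lambda,H(\lambda))$ is multiplication by $F_z(\lambda,H(\lambda))$, so at a generic point this map is an immersion. It gives a $2n$-dimensional submanifold of $\mathcal{M}_n^\circ$ with coordinates $(\lambda_j,z_j)$, on which $y_j^2=F(\lambda_j,z_j)$. The form
\[
\omega_F=\sum_j\frac{d\lambda_j\wedge dz_j}{2y_j}=\sum_k\Bigl(\sum_j\frac{\lambda_j^{n-k}d\lambda_j}{2y_j}\Bigr)\wedge dH_k
\]
is symplectic by the first expression. By the second expression and \eqref{dub}, it satisfies $\omega_F(\mathcal{K}_k,\cdot\,)=dH_k$. The other symplectic forms with this property are exactly the forms $\omega_F+\beta$ with $\beta$ a closed $2$-form in $H$. This completes both parts of the theorem.
\end{proof}

\begin{remark}\label{regular}\rm
Suppose that $F=A(\lambda)+\varphi(\lambda)z$. By Bertini's theorem, $A+\varphi H$ has simple roots for generic $H$ if and only if $A$ and $\varphi$ have no common multiple root. For $N=1$ this always holds, because $\deg\varphi\leq1$. The only other possibility for $N=1$ is $n=2$ and, after a shift of $H$, $F=A(\lambda)+f_2z^2$ with constant $f_2\neq0$. Then $C$ has simple roots for $H_1=0$ and generic $H_2$, and hence for generic $H$. Thus every representation of a stationary KdV system is regular.
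\end{remark}

\begin{example}\label{toda}\rm
Let $N=1$, $n=2$ and $h=h_0\lambda^2+h_1\lambda+h_2$. The polynomial $F=\lambda^5+z^2$ gives a Hamiltonian representation on the leaf $h_1^2=4h_0h_2$. The functions $\lambda_j$ and $\mu_j=\frac12\log(z_j+y_j)$ are Darboux coordinates for $\omega_F$, and the separation relations are
\[
2(H_1\lambda_j+H_2)=e^{2\mu_j}-\lambda_j^5e^{-2\mu_j},\qquad j=1,2.
\]
Relations of this exponential type are familiar from the periodic dressing chain \cite{VS}. By Theorem~\ref{main}, this leaf carries no St\"{a}ckel representation.
\end{example}

\section{St\"{a}ckel representations of stationary systems}\label{s5}

In this section we prove the following theorem, still under the assumption \eqref{range}.

\begin{theorem}\label{general}
Every regular St\"{a}ckel representation of the $n$-th stationary $N$-component cKdV system is equivalent to one with separation relations
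\begin{equation}\label{nf}
\frac{A(\zeta_i)}{\varphi(\zeta_i)}+\sum_{k=1}^nH_k\zeta_i^{n-k}=\varphi(\zeta_i)\frac{\mu_i^2}{m_i^2},\qquad i=1,\ldots,n.
\end{equation}
Here $A$ and $\varphi\neq0$ are polynomials with no common multiple root, $\deg(A-\lambda^d)\leq n+N-1$, $\deg\varphi\leq N$, and the $m_i$ are positive rational numbers. Moreover $C=A+\varphi H$, and the points
\[
Z_i=(\zeta_i,w_i)\in\Gamma,\qquad w_i=\varphi(\zeta_i)\mu_i/m_i,
\]
satisfy, on each level set of $H$,
\begin{equation}\label{abel}
\sum_{j=1}^n\theta_k(Y_j)=\sum_{i=1}^nm_i\,\theta_k(Z_i),\qquad k=1,\ldots,n.
\end{equation}
\begin{enumerate}
\item[(i)] For $N\leq2$ all such $A$, $\varphi$ and $m_i$ occur, and $\Phi$ can be chosen rational in $(\zeta,\mu)$ if and only if all $m_i$ are integers.
\item[(ii)] For $N\geq3$ all such $A$ and $\varphi$ occur, but necessarily $m_i=1$ and, after renumbering, $Y_i=Z_i$.
\end{enumerate}
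\end{theorem}

\subsection{Comparison of abelian integrals}

Consider a regular St\"{a}ckel representation, and let $F$ be given by Theorem~\ref{ham}. Choose a base point over $\mathcal{M}_n^\circ$ at which all $\mu_i\neq0$ and $C$ has simple roots, and shift the Hamiltonians so that $H=0$ there. In Subsections 5.1--5.4 the symbols $C=F(\lambda,0)$, $y$ and $\Gamma$ refer to this level set. We will move the base point several times, always repeating this normalization.

With the $i$-th separation relation we associate the parametrized curve
\[
\bm{\xi}_i(\zeta)=\frac{1}{\sigma_i(\zeta)}\bigl(S_{i1}(\zeta),\ldots,S_{in}(\zeta)\bigr)\in\CC^n .
\]
On the side of the stationary system we put $\bm{v}=(\lambda^{n-1},\ldots,\lambda,1)$ and define functions $g_r\in y\,\CC(\lambda)$ by
\begin{equation}\label{gr}
F(\lambda,z)^{-1/2}=\sum_{r\geq0}\binom{-1/2}{r}g_{r+1}(\lambda)\,z^r,\qquad g_1=\frac1y .
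\end{equation}
For a polynomial $p\in\CC[X]=\CC[X_1,\ldots,X_n]$ with $p(0)=0$ and homogeneous components $p_r$, let
\[
\eta_p=\sum_{r\geq1}p_r(\bm{v})\,g_r\,d\lambda .
\]
This is a meromorphic differential on $\Gamma$, odd with respect to $y\mapsto-y$. In particular, $\eta_{X_k}=2\theta_k$.

\begin{lemma}\label{transfer}
For every $p\in\CC[X]$ with $p(0)=0$ we have, on the level set $H=0$,
\begin{equation}\label{tr}
\sum_{i=1}^np\bigl(\bm{\xi}_i(\zeta_i)\bigr)\mu_i\,d\zeta_i\equiv\sum_{j=1}^n\eta_p(Y_j).
\end{equation}
For $p=X_k$ the two sides are equal.
\end{lemma}

\begin{proof}
By \eqref{dub} and \eqref{hj}, the function \eqref{tau} satisfies
\[
\sum_i\int_{\zeta_i^0}^{\zeta_i}\partial_k\mu_i\,d\zeta=\tau_k+b_k(H)
\]
for some function $b_k$, where $\mu_i=\mu_i(\zeta,H)$ is given by \eqref{st}. This proves the last assertion.

Now let $p=X^\alpha X_k$ be a monomial of degree $r$. Apply $\partial^\alpha$ to the above identity at fixed $\zeta$ and set $H=0$. With $\kappa_r=\frac12(\frac12-1)\cdots(\frac12-r+1)\neq0$, the left-hand side becomes $\kappa_r\sum_i\int p(\bm{\xi}_i)\mu_i\,d\zeta$. On the right-hand side, every term in which a derivative falls on an upper limit $\lambda_j(H,\zeta)$ is algebraic. On the integrand $\frac12\lambda^{n-k}F(\lambda,H(\lambda))^{-1/2}$ the operator $\partial_l$ acts as $\lambda^{n-l}\partial_z$. By \eqref{gr}, the remaining terms are therefore $\kappa_r\sum_j\int^{\lambda_j}\eta_p$ and a constant. Taking differentials along the level set, we obtain \eqref{tr}.
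\end{proof}

We also need a bound on the number of times an algebraic function can be integrated in algebraic functions. For a nonzero algebraic function $f(\lambda)$ and $e\in\CC\cup\{\infty\}$, let $\ord_ef$ be the smallest leading exponent of its Puiseux expansions in $\lambda-e$, or in $1/\lambda$ if $e=\infty$. The product of the branches of $f$ is a rational function, and so
\begin{equation}\label{norm}
\sum_{e}\ord_ef\leq0 .
\end{equation}

\begin{lemma}\label{count}
Let $\mathbb{K}$ be a finite extension of $\CC(\lambda)$, unramified over a nonempty set $E$ of branch points of $\Gamma$. Let $0\neq G\in y\mathbb{K}$ and $M\geq1$. If $\lambda^lG\,d\lambda$ is exact for $0\leq l<M$, then
\begin{equation}\label{ineq}
\sum_{e\in E\cap\CC}(\ord_eG+M)+\sum_{e\in\CC\setminus E}\min(0,\ord_eG)+o_\infty-M\leq0,
\end{equation}
where $o_\infty=\ord_\infty G$ if $\infty\in E$, and $o_\infty=\min(0,\ord_\infty G)$ otherwise.
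\end{lemma}

\begin{proof}
Since $y\notin\mathbb{K}$, by taking traces and odd parts we find primitives $I_l\in y\mathbb{K}$ of $\lambda^lG$. By Cauchy's formula for repeated integration,
\[
f=\frac{1}{(M-1)!}\sum_{l=0}^{M-1}(-1)^l\binom{M-1}{l}\lambda^{M-1-l}I_l\in y\mathbb{K}
\]
satisfies $f^{(M)}=G$. At the points of $E$ all exponents of $f$ lie in $\frac12+\mathbb{Z}$, so differentiation annihilates no term. Hence $\ord_ef=\ord_eG+M$ for finite $e\in E$, and $\ord_\infty f=\ord_\infty G-M$ if $\infty\in E$.

At any other finite point, a leading term with a negative exponent survives differentiation, so $\ord_ef\geq\min(0,\ord_eG)$. At infinity a leading term $\lambda^\nu$ with $\nu>M$ survives, so $\ord_\infty f\geq\min(0,\ord_\infty G)-M$. Now apply \eqref{norm}.
\end{proof}

\subsection{The leaf}

\begin{lemma}\label{linear}
The polynomial $F$ is linear in $z$.
\end{lemma}

\begin{proof}
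Write $F=C+\sum_{j=1}^Jf_jz^j$ with $f_J\neq0$, and put $\varepsilon=(n+1)/J$. By \eqref{adm},
\[
\ord_\infty(f_j/C)\geq n+1+j(n-1)\geq j(n-1+\varepsilon).
\]
Expanding $F^{-1/2}=y^{-1}\bigl(1+\sum_jf_jz^j/C\bigr)^{-1/2}$, we see that $g_r$ is regular at the finite points where $C\neq0$, and that
\begin{equation}\label{ords}
\ord_eg_r\geq-r\quad\text{if } C(e)=0,\qquad\qquad \ord_\infty g_r\geq(r-1)(n-1+\varepsilon).
\end{equation}

The Zariski closures of the curves $\bm{\xi}_i$ have dimension at most one, while the cone $\{t\bm{v}(\lambda)\}$ has dimension two. Hence there is a polynomial $p$, of some degree $\nu$, that vanishes on all the $\bm{\xi}_i$ but not on this cone. For $s\geq1$ put
\[
G_s=\sum_{r=0}^{\nu}p_r(\bm{v})\,g_{r+s}.
\]
For $|\alpha|=s$ we have $\eta_{X^\alpha p}=\bm{v}^\alpha G_s\,d\lambda$. This form is exact, as we see from Lemma~\ref{transfer} by fixing $\lambda_2,\ldots,\lambda_n$. The monomials $\bm{v}^\alpha$ run through all $\lambda^l$ with $0\leq l<M$, where $M=s(n-1)+1$.

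Suppose that $G_s\neq0$. We apply Lemma~\ref{count} with $\mathbb{K}=\CC(\lambda)$ and with $E$ the set of all branch points. By \eqref{ords} we have $\ord_eG_s\geq-s-\nu$ at the $d$ roots of $C$. Since $\deg p_r(\bm{v})\leq r(n-1)$, we also have $\ord_\infty G_s\geq(s-1)(n-1+\varepsilon)\geq0$. For $n\geq3$ the left-hand side of \eqref{ineq} is thus at least
\[
d(M-s-\nu)-M=s\bigl(d(n-2)-(n-1)\bigr)+\mathrm{const}.
\]
For $n=2$ the degree $d$ is odd, so $\infty\in E$, and the left-hand side is at least
\[
d(1-\nu)+(s-1)(1+\varepsilon)-(s+1)=\varepsilon s+\mathrm{const}.
\]
Both bounds are positive for large $s$. Therefore $G_s=0$ for all large $s$.

Fix a generic $\lambda$, so that not all $p_r(\bm{v})$ vanish. We have shown that the sequence $g_r(\lambda)$ eventually satisfies a nontrivial linear recurrence with constant coefficients. For large $r$ it is then a finite sum $g_{r+1}=\sum_l T_l(r)b_l^r$, with polynomials $T_l$ and distinct numbers $b_l\neq0$. By \eqref{gr},
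\[
F(\lambda,z)^{-1/2}=R(z)+\sum_lT_l(z\partial_z)\,(1+b_lz)^{-1/2}
\]
with a polynomial $R$. Consider the extension of $\CC(z)$ generated by the roots $\sqrt{1+b_lz}$. The summands on the right transform by distinct characters of its Galois group, while the left-hand side transforms by a single character. So only one summand is nonzero, and $F(\lambda,\cdot\,)$ has only one distinct root.

It follows that $F=f_J(z+b)^J$, where $b$ is a rational function of $\lambda$, as one sees from the coefficient of $z^{J-1}$. Thus $C=f_Jb^J$. Since $\deg f_J<d$, some simple root of $C$ is not a root of $f_J$, and hence $J=1$.
\end{proof}

\subsection{The St\"{a}ckel matrix}

We now have $F=C+\varphi z$ with $\varphi\neq0$ and $\deg\varphi\leq N$. Then $g_r=(\varphi/C)^{r-1}/y$, and therefore
\begin{equation}\label{eta}
\eta_p=p\bigl(\bm{\xi}(\lambda)\bigr)\frac{y\,d\lambda}{\varphi},\qquad \bm{\xi}(\lambda)=\frac{\varphi}{C}\,\bm{v}.
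\end{equation}
From now on $E$ is the set of those roots of $C$ that are not roots of $\varphi$. It has at least $2n$ elements. Let $\mathcal{A}$ be the ring of rational functions of $\lambda$ that are regular outside $E$, including at infinity.

\begin{lemma}\label{span}
Let $p^0\in\CC[X]$ be a polynomial that does not vanish identically on the curve $\bm{\xi}$. Let $W$ be the space of the forms $\eta_p$ with $p\in X_np^0\,\CC[X]$.
\begin{enumerate}
\item[(a)] Every odd differential of the second kind on $\Gamma$ is congruent to an element of $W$ modulo exact forms.
\item[(b)] There is a nonzero $\psi\in y\,\CC(\lambda)$ such that $d(b\psi)\in W$ for all $b\in\mathcal{A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last component $\varphi/C$ of $\bm{\xi}$ has poles exactly on $E$, so $\mathcal{A}$ is a finite module over $\CC[\varphi/C]$. The ring $\CC[\bm{\xi}]$ is contained in $\mathcal{A}$, and its field of fractions contains $\lambda$, the ratio of the last two components. Clearing the denominators of finitely many generators, we find a nonzero $\chi_0\in\mathcal{A}$ with $\chi_0\mathcal{A}\subset\CC[\bm{\xi}]$. By \eqref{eta},
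\[
W\supset\mathcal{A}\,\chi\,\frac{d\lambda}{y},\qquad \chi=\chi_0\,p^0(\bm{\xi})\neq0 .
\]

Let $\Gamma'$ be the affine curve obtained by removing from $\Gamma$ the points over $E$, and let $D$ be the divisor of $\chi\,d\lambda/y$ on $\Gamma'$. The inclusion above says that $W$ contains every odd meromorphic differential whose divisor on $\Gamma'$ is at least $D$.

On an affine curve there is a rational function with prescribed finite parts of its Laurent expansions at finitely many points and with no other poles. Let $\eta$ be an odd differential of the second kind. We can thus choose a function $f$ that approximates local primitives of $\eta$, at the poles of $\eta$ in $\Gamma'$ and on the support of $D$, so well that the divisor of $\eta-df$ on $\Gamma'$ is at least $D$. The same then holds with $f$ replaced by its odd part, which proves (a).

For (b), take any nonzero odd function $\psi$ that is regular on $\Gamma'$ and vanishes to a sufficiently high order on the support of $D$.
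\end{proof}

Fix $i$ and consider the curve through the base point on which $H=0$ and all $\zeta_l$ with $l\neq i$ are constant. On this curve $\sigma_i,S_{ik},\mu_i,\lambda_j,y_j$ are algebraic functions of $\zeta_i$. Together with $\zeta_i$ they generate the function field of a compact Riemann surface $\mathcal{R}$. The points $Y_j$ define holomorphic maps $\rho_j:\mathcal{R}\to\Gamma$, some of which may be constant. Lemma~\ref{transfer} gives, on $\mathcal{R}$,
\begin{equation}\label{row}
p(\bm{\xi}_i)\mu_i\,d\zeta_i\equiv\sum_j\rho_j^*\eta_p,\qquad\qquad \frac{S_{ik}\,d\zeta_i}{2\mu_i}=\sum_j\rho_j^*\theta_k .
\end{equation}

\begin{lemma}\label{matrix}
After a point transformation of each $\zeta_i$, the relations \eqref{st} take the form
\begin{equation}\label{mi}
\mu_i^2=m_i(\zeta_i)^2\,\frac{C(\zeta_i)+\varphi(\zeta_i)H(\zeta_i)}{\varphi(\zeta_i)^2}
\end{equation}
with nonzero algebraic functions $m_i$.
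\end{lemma}

\begin{proof}
Suppose that a polynomial $p^0$ vanishes on $\bm{\xi}_i$ but not on $\bm{\xi}$. By Lemma~\ref{span}(a), for each $k$ there is a multiple $p$ of $X_np^0$ with $\eta_p\equiv\theta_k$. By the first relation in \eqref{row}, the form $\sum_j\rho_j^*\theta_k$ is then exact. It is also holomorphic on $\mathcal{R}$, so it is zero. The second relation gives $S_{ik}=0$ for all $k$, contrary to $\det S\neq0$.

Thus the Zariski closure of $\bm{\xi}_i$ contains the curve $\bm{\xi}$. Being irreducible and of dimension at most one, it coincides with the closure of $\bm{\xi}$. Hence the function $\tilde\zeta_i=S_{i,n-1}/S_{in}$ is not constant and $\bm{\xi}_i=\bm{\xi}(\tilde\zeta_i)$. Near a generic point we take $\tilde\zeta_i$ as the new coordinate $\zeta_i$. Then $S_{ik}=\sigma_i\varphi\,\zeta_i^{n-k}/C$, which is \eqref{mi} with $m_i^2=\sigma_i\varphi^2/C$.
\end{proof}

\subsection{The weights}

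The functions $m_i$ do not depend on the choice of the base point. Put $w_i=\varphi(\zeta_i)\mu_i/m_i$, so that $Z_i=(\zeta_i,w_i)$ lies on the spectral curve.

\begin{lemma}\label{weights}
Each $m_i$ is a rational constant, and on every level set of $H$
\begin{equation}\label{all}
\sum_{j=1}^n\frac{\lambda_j^l\,d\lambda_j}{y_j}=\sum_{i=1}^nm_i\frac{\zeta_i^l\,d\zeta_i}{w_i},\qquad 0\leq l<g .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbb{K}=\CC(\lambda,m_i(\lambda))$. A fixed point $e$ with $\varphi(e)\neq0$ is not a root of $C+\varphi H$ for generic $H$. So for a generic base point $\mathbb{K}$ is unramified over $E$. By \eqref{eta} and \eqref{mi}, the first relation in \eqref{row} now reads
\begin{equation}\label{row2}
m_i(\zeta_i)\,\eta_p(Z_i)\equiv\sum_j\rho_j^*\eta_p .
\end{equation}

We apply Lemma~\ref{span}(b) with $p^0=1$. By \eqref{row2} the forms $m_i\,d(b\psi)$ are exact for all $b\in\mathcal{A}$. Integrating by parts, we see that so are the forms $b\psi m_i'\,d\lambda$. Let $B=\prod_{e\in E}(\lambda-e)$ and $\delta=\deg B\geq4$. The functions $\lambda^l/B^s$ with $0\leq l\leq s\delta$ belong to $\mathcal{A}$. If $m_i'\neq0$, then Lemma~\ref{count} applies to $G=\psi m_i'/B^s$ with $M=s\delta+1$. Division by $B^s$ lowers the order by $s$ at the points of $E$, does not change it at the other finite points, and raises it at infinity. So the left-hand side of \eqref{ineq} is at least
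\[
\delta(M-s)-M+\mathrm{const}=s\delta(\delta-2)+\mathrm{const},
\]
which is positive for large $s$. This contradiction shows that $m_i$ is constant.

The point $Z_i$ now defines a nonconstant map $\rho:\mathcal{R}\to\Gamma$. The hyperelliptic involution acts as $-1$ on $H^1(\Gamma,\CC)$, so every class is represented by an odd differential of the second kind. By Lemma~\ref{span}(a) and \eqref{row2},
\[
m_i\,\rho^*=\sum_j\rho_j^*\qquad\text{as maps}\quad H^1(\Gamma,\CC)\to H^1(\mathcal{R},\CC).
\]
The maps $\rho^*\neq0$ and $\rho_j^*$ preserve integral cohomology, and hence $m_i\in\mathbb{Q}$.

A holomorphic differential is determined by its cohomology class, so the same equality holds for holomorphic differentials. This is \eqref{all} evaluated on $\partial/\partial\zeta_i$ at the base point. Since $i$ is arbitrary and the base point is generic, \eqref{all} follows.
\end{proof}

Only $m_i^2$ enters \eqref{mi}, so we take $m_i>0$. With $A=F(\lambda,0)$, and in view of Remark~\ref{regular}, we have obtained \eqref{nf} and \eqref{abel}.

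\subsection{The maps}

By \eqref{dub} and \eqref{hj}, a local map $(H,Z)\mapsto(C,Y)$ with $C=A+\varphi H$ carries the flows of \eqref{nf} to $\mathcal{K}_1,\ldots,\mathcal{K}_n$ if and only if it satisfies \eqref{abel}. Two such maps differ only in the constants of integration of \eqref{abel}, that is, by a shift of the times depending on $H$. It remains to decide when an algebraic map exists.

Let first $N\geq3$, so that $g\geq n+1$. Evaluating \eqref{all} on $\partial/\partial\zeta_i$, we see that $(1,\zeta_i,\ldots,\zeta_i^n)$ is a linear combination of the $n$ vectors $(1,\lambda_j,\ldots,\lambda_j^n)$. By the Vandermonde determinant, $\zeta_i$ is one of the $\lambda_j$. The $\zeta_i$ are independent, so after renumbering $\zeta_i=\lambda_i$. Then \eqref{all} gives $w_i=m_iy_i$. Since $w_i^2=y_i^2$, we get $m_i=1$ and $Y_i=Z_i$. Conversely, for unit weights the map $Y_i=Z_i$ satisfies \eqref{abel}. This proves (ii).

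Let now $N\leq2$, so that $g=n$. Write $m_i=k_i/k_0$ with positive integers $k_0,\ldots,k_n$. Let $\infty$ be the point of $\Gamma$ at infinity; for $N=2$ we take the one at which $y/\lambda^{n+1}\to1$. Consider the linear equivalence of divisors
\begin{equation}\label{div}
k_0\sum_{j=1}^n(Y_j-\infty)\sim\sum_{i=1}^nk_i(Z_i-\infty),
\end{equation}
which is an algebraic condition on $(H,Y,Z)$. Each side defines a map from $\Gamma^n$ to the Jacobian of $\Gamma$, whose Jacobi determinant is a Vandermonde determinant times a generically nonzero factor. Both maps are therefore surjective and generically locally invertible. Near preimages of a generic point of the Jacobian, \eqref{div} defines a locally invertible algebraic map $(H,Z)\mapsto(H,Y)$. By Abel's theorem this map satisfies \eqref{abel}, so it is a St\"{a}ckel representation.

If the weights are integers, we take $k_0=1$. By Jacobi's inversion theorem, \eqref{div} then determines the divisor $\sum_jY_j$ uniquely for generic $(H,Z)$. Hence $U$, $U_x$ and $h$ are rational in $(\zeta,\mu)$. Conversely, let $\Phi$ be rational. On a generic level set it induces a rational, and thus holomorphic, map from $\Gamma^n$ to the Jacobian. Integrating \eqref{abel} while $Z_i$ runs over closed cycles, we find $m_i\Lambda\subset\Lambda$ for the period lattice $\Lambda$. So $m_i$ is an integer. This proves (i) and completes the proof of Theorem~\ref{general}.

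\medskip
\begin{proof}[Proof of Theorem \ref{main}]
For $N=1$ the condition \eqref{range} holds for all $n\geq2$, and every representation is regular by Remark~\ref{regular}. We apply Theorem~\ref{general}. A rescaling of $\mu_i$ and $H_k$ makes $\varphi$ monic, so that $\varphi=1$ or $\varphi=\lambda-a$. A shift of $H$ then reduces $A$ to $\lambda^{2n+1}+c\lambda^n$ in the first case and to $\lambda^{2n+1}+c$ in the second. This gives \eqref{I} and \eqref{II}.
\end{proof}

\begin{remark}\rm
When \eqref{nf} is written in the form \eqref{st}, we have $\zeta_i=S_{i,n-1}/S_{in}$ and $S_{in}^2/\sigma_i=m_i^2/A$ with $A$ monic. Hence the weights are, up to their order, invariants of the elementary equivalences. In particular, each leaf in Theorem~\ref{main} carries infinitely many inequivalent St\"{a}ckel representations.
\end{remark}

\begin{example}\rm
Take \eqref{I} with $n=2$ and $(m_1,m_2)=(2,1)$. Then $w_1=\frac12\mu_1$, $w_2=\mu_2$ and
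\[
H_1=\frac{\frac14\mu_1^2-\mu_2^2-\zeta_1^5+\zeta_2^5}{\zeta_1-\zeta_2}-c(\zeta_1+\zeta_2),\qquad
H_2=\mu_2^2-\zeta_2^5-c\zeta_2^2-H_1\zeta_2 .
\]
The metric of $H_1$ is proportional to $(\zeta_1-\zeta_2)(4\,d\zeta_1^2-d\zeta_2^2)$. Its curvature is a nonzero multiple of $(\zeta_1-\zeta_2)^{-3}$, whereas both metrics in \cite{BSM} are flat. With $C=\lambda^5+c\lambda^2+H_1\lambda+H_2$, put
\[
T(\lambda)=\frac{\mu_1}{2}+\frac{C'(\zeta_1)}{\mu_1}(\lambda-\zeta_1)+b\,(\lambda-\zeta_1)^2,\qquad
b=\frac{\mu_2-\frac12\mu_1}{(\zeta_2-\zeta_1)^2}-\frac{C'(\zeta_1)}{\mu_1(\zeta_2-\zeta_1)} .
\]
The function $y-T(\lambda)$ has a pole of order five at infinity and vanishes on $2Z_1+Z_2$. So \eqref{div} is solved by
\[
C-T^2=(\lambda-\zeta_1)^2(\lambda-\zeta_2)\,U,\qquad y_j=-T(\lambda_j).
\]
Comparing the coefficients of $\lambda^4$ and using $u=2q_1$, we find
\[
u=4\zeta_1+2\zeta_2-2b^2 .
\]
Along the flows of $H_1$ and $H_2$, with times $x$ and $t_2$, this function satisfies
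\[
u_{t_2}=\frac14u_{xxx}+\frac32uu_x,\qquad
\frac1{16}u_{4x}+\frac58uu_{xx}+\frac5{16}u_x^2+\frac58u^3+c=0 .
\]
\end{example}

\section{Miura maps and foliations of the stationary manifold}\label{s6}

Fix $\varphi$ and the weights, and treat the $N$ parameters of $A$ that cannot be absorbed into $H$ as additional coordinates. The resulting phase space is in algebraic correspondence with the whole of $\mathcal{M}_n$. By Theorem~\ref{general}, any two such extended representations, with data $(\varphi,m_i)$ and $(\bar\varphi,\bar m_i)$, are connected by a Miura map that satisfies
\[
A+\varphi H=\bar A+\bar\varphi\bar H,\qquad \sum_im_i\,\theta_k(Z_i)=\sum_i\bar m_i\,\theta_k(\bar Z_i),\qquad k=1,\ldots,n,
\]
where the second relation holds on the level sets. If $m_i=\bar m_i$, it is solved by $\zeta_i=\bar\zeta_i$ and $\varphi(\zeta_i)\mu_i=\bar\varphi(\zeta_i)\bar\mu_i$. For unit weights and monomial $\varphi$, $\bar\varphi$ these are the maps of \cite{BSM,SBM}.

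Let now $N=1$ and $h=\sum_{k=0}^nh_k\lambda^{n-k}$, and put $h(\infty):=h_0$. The leaves of \eqref{I} and \eqref{II} are the hypersurfaces $h(a)=c$ with $a\in\CC\cup\{\infty\}$. The bi-Hamiltonian chain on $\mathcal{M}_n$ \cite{AFW,BSM},
\[
\pi_0\,dh_0=0,\qquad \pi_0\,dh_{k+1}=\pi_1\,dh_k,\qquad \pi_1\,dh_n=0,
\]
shows that $h(a)$ is the Casimir function of $\pi_1-a\pi_0$, and $h(\infty)$ that of $\pi_0$. The next statement says that these leaves cannot be assembled into any other rational foliation.

\begin{corollary}
Let $N=1$ and $n\geq2$. Let $f$ be a nonconstant rational function of $h_0,\ldots,h_n$ whose generic level set contains the leaf of a St\"{a}ckel representation. Then $f$ is a function of $h(a)$ for one fixed $a\in\CC\cup\{\infty\}$. For $n\geq3$ the same holds for Hamiltonian representations.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, or by Theorem~\ref{ham} for the last assertion, $f$ takes distinct constant values on infinitely many hyperplanes $\ell_j=\{h(a_j)=c_j\}$. Suppose that infinitely many $a_j$ are equal to the same $a$. Then the derivatives of $f$ in the directions with $h(a)=0$ vanish on a Zariski dense set, and we are done.

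Otherwise we may assume that the $a_j$ are distinct. The subspaces $\ell_1\cap\ell_j$ have codimension two and lie in the indeterminacy locus of $f$, so there are only finitely many of them. Hence three of the hyperplanes belong to one pencil. This is impossible, since for $n\geq2$ the functionals $h\mapsto h(a)$ at three distinct points are linearly independent.
\end{proof}

\section{Conclusions and further research}

We have determined all algebraic St\"{a}ckel representations of the stationary KdV systems with $n\geq2$, including those with arbitrary constants in the stationarity condition. The Benenti form of the St\"{a}ckel matrix and the choice of a leaf of the Poisson pencil both turn out to be forced by the flows. Apart from shifts along the flows, the only further freedom is a set of rational weights, which comes from the group law of the Jacobian. This freedom persists for two fields and disappears for three or more, where the genus of the spectral curve exceeds the number of degrees of freedom. Hamiltonian representations whose spectral curve depends nonlinearly on the Hamiltonians exist exactly when $n\leq N+1$, and no regular one is of St\"{a}ckel type.

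Two cases of the coupled hierarchy remain open. The first is $n=2$ with $N$ even, where the exceptional exact form of Lemma~\ref{lowdeg} is not excluded by our argument. The second is that of St\"{a}ckel representations, for $N\geq2$, on leaves all of whose spectral curves are singular. It would also be natural to ask for a similar classification of the reductions constructed in \cite{BKM}.

\begin{thebibliography}{99}

\bibitem{AFW} M. Antonowicz, A.P. Fordy and S. Wojciechowski, Integrable stationary flows: Miura maps and bi-Hamiltonian structures, Phys. Lett. A 124 (1987) 143--150.

\bibitem{BSM} M. B\l aszak, B.M. Szablikowski and K. Marciniak, St\"{a}ckel representations of stationary KdV systems, arXiv preprint (April 2022).

\bibitem{BN} O.I. Bogoyavlenskii and S.P. Novikov, The relationship between Hamiltonian formalisms of stationary and nonstationary problems, Funct. Anal. Appl. 10 (1976) 8--11.

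\bibitem{BKM} A.V. Bolsinov, A.Yu. Konyaev and V.S. Matveev, Finite-dimensional reductions and finite-gap type solutions of multicomponent integrable PDEs, arXiv:2410.00895.

\bibitem{Dub} B.A. Dubrovin, Periodic problems for the Korteweg--de Vries equation in the class of finite band potentials, Funct. Anal. Appl. 9 (1975) 215--223.

\bibitem{FMPZ} G. Falqui, F. Magri, M. Pedroni and J.P. Zubelli, A bi-Hamiltonian theory for stationary KdV flows and their separability, Regul. Chaotic Dyn. 5 (2000) 33--52.

\bibitem{FH} A.P. Fordy and Q. Huang, Stationary coupled KdV hierarchies and related Poisson structures, arXiv:2307.03294.

\bibitem{KM} A.Yu. Konyaev and V.S. Matveev, Thoughts about potentials with finite-band spectrum and finite-dimensional reductions of integrable systems, arXiv:2411.02290.

\bibitem{Man} Yu.I. Manin, Rational points of algebraic curves over function fields, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963) 1395--1440.

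\bibitem{MB} K. Marciniak and M. B\l aszak, Miura maps for St\"{a}ckel systems, arXiv:2307.01340.

\bibitem{SBM} B.M. Szablikowski, M. B\l aszak and K. Marciniak, Stationary coupled KdV systems and their St\"{a}ckel representations, arXiv:2305.02282.

\bibitem{Ts1} A.V. Tsiganov, Transformation of the St\"{a}ckel matrices preserving superintegrability, arXiv:1809.05824.

\bibitem{Ts2} A.V. Tsiganov, The Kepler problem: polynomial algebra of non-polynomial first integrals, arXiv:1903.08846.

\bibitem{Van} P. Vanhaecke, Integrable systems and symmetric products of curves, Math. Z. 227 (1998) 93--127.

\bibitem{VN} A.P. Veselov and S.P. Novikov, Poisson brackets and complex tori, Proc. Steklov Inst. Math. 165 (1985) 53--65.

\bibitem{VS} A.P. Veselov and A.B. Shabat, Dressing chains and the spectral theory of the Schr\"{o}dinger operator, Funct. Anal. Appl. 27 (1993) 81--96.

\end{thebibliography}

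\end{document}
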